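# Sharp Error Bounds for Multi-task Functional Linear Regression with Manifold Constraint and Composite Quadratic Penalty

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Ye and He (2022) bounded the error of a doubly regularized spline estimator by a critical radius of order $(\operatorname{tr}A/N)^{1/2}$, where $A$ is the resolvent of the penalty on the tangent space of the constraint. Their theorem concerns some local minimizer and an unspecified large sample size $N$. For convex Lipschitz losses with a smooth conditional risk, including the quantile loss, we replace $\operatorname{tr}A$ by $\operatorname{tr}A^2$, up to a leverage term and a curvature term of higher order. The new bound is never of larger order and can be polynomially smaller. It holds under explicit sample size conditions, and we give conditions under which it covers every global minimizer. A matching lower bound holds whenever the scores are nondegenerate and the higher-order terms are negligible. Examples show that these two terms, the curvature threshold on $N$ and convexity are all needed.

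## 1 Introduction

In multi-task functional linear regression, each of $M$ tasks predicts a scalar from a random curve through its own slope function. Related tasks can share information, for instance when their slopes span a small subspace or vary slowly along a graph.

He, Ye and He (2022), abbreviated HYH, treat such structures in one model. They expand the slopes in splines, constrain the coefficient matrix to a manifold and add a sum of quadratic penalties. Their main theorem (their Section 7) states that, for large $N$, some local minimizer has error bounded by two approximation errors plus a critical radius. If $\lambda_j$ are the eigenvalues of the penalty on the tangent space, the squared radius has order $d_1/N$, where

$$d_1=\sum_j(1+\lambda_j)^{-1},\qquad d_2=\sum_j(1+\lambda_j)^{-2}.$$

For unconstrained least squares, closed formulas show that the variance is governed by the smaller number $d_2$ (Hsu et al., 2014; Lian, 2015; Cheng and Montanari, 2024). The difference is essential for graph Laplacian penalties (Green et al., 2021).

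For other losses, the bounds of Marteau-Ferey et al. (2019) and Kalogridis (2026) use analogues of $d_1$. Bellec and Kuchibhotla (2019) obtain first-order expansions for convex penalties and losses with a Lipschitz second derivative. Zhou et al. (2022) bound a Moreau envelope of the risk under Gaussian designs. To our knowledge, no bound in terms of $d_2$ is available for the model of HYH, which combines a curved constraint, many tasks and nonsmooth losses.

### 1.1 Contributions of This Work

Theorem 4 reduces the squared estimation error from $d_1/N$ to

$$\frac{d_2}{N}+\sum_{m=1}^M h_m^2+(\theta\wedge M\theta^2)\frac{d_1}{N},$$

apart from the confidence term. The task leverages $h_m\le1$ sum to $d_1/N$. The curvature parameter $\theta\le 1$ vanishes for affine constraints. The theorem is non-asymptotic. For affine constraints it covers every global minimizer and allows $M$ to grow exponentially in $N$.

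Theorem 5 shows that squared bias plus $d_2/N$ is the actual order of the error when the last two terms are negligible. This holds model by model, not only in the worst case.

Propositions 6 and 7 describe the limits of the improvement. In particular, without convexity the critical radius of HYH is the best possible bound.

The proof compares the estimator with a linear statistic, in the spirit of Bellec and Kuchibhotla (2019). The contribution $d_1/N$ cancels in this comparison. The main work is to control what remains without a second derivative of the loss.

### 1.2 Organization and Notations

Section 2 presents the model, Section 3 the tools and Section 4 the main results. Sections 5 and 6 treat the two applications of HYH, and Section 7 lists what remains open. Proofs are in the Appendix.

For a $K\times M$ matrix $Z$ with columns $Z_m$, let $\|Z\|$ be the Frobenius norm, and put

$$|Z|_\infty=\max_m\|Z_m\|,\qquad H(Z)=\sum_m\big(\|Z_m\|^2\wedge\|Z_m\|\big).$$

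Then $H(Z)=\|Z\|^2$ when $|Z|_\infty\le1$. Since $t\wedge\sqrt t$ is increasing and subadditive, $H^{1/2}$ satisfies the triangle inequality. Splitting the columns at norm one gives

$$|\langle U,Z\rangle|\le\|U\|H(Z)^{1/2}+|U|_\infty H(Z).\tag{1}$$

The same notation applies to vectors of slope functions, with the prediction norm $\|\cdot\|_X$ on each component. Positive constants $c,C$ depend only on the constants in Conditions 1 and 2. The confidence parameter $p\ge1$ is $u^2$ in HYH.

## 2 The Doubly Regularized Model and Its Optimal Parameters

The observations $(x_{nm},y_{nm})$, $n\le N$, $m\le M$, are independent, and identically distributed within each task. The true slopes are $\beta_0=(\beta_{0m})$, and $\|\beta\|_X^2=\mathbb E(\int x_{nm}\beta)^2$.

As in HYH, the spline basis $\phi$ is normalized so that $\mathbf x_{nm}=\int x_{nm}\phi$ has second moment matrix $I_K$. A coefficient matrix $B$ represents the slopes $\beta_m=\phi^{\mathsf T}B_m$, with $\|\beta_m\|_X=\|B_m\|$. For $i=(n,m)$, let $x_i$ be the matrix with $\mathbf x_{nm}$ in column $m$ and zeros elsewhere.

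The estimator minimizes

$$F(B)=\frac1N\sum_i\ell_m(y_i,\langle x_i,B\rangle)+\mathcal P(B)$$

over a constraint set $\mathbb M$. This is the normalization used in the proofs of HYH. The penalty is $\mathcal P(B)=\langle B,PB\rangle$ for a deterministic positive semi-definite operator $P$, such as $\sum_j\eta_j\Pi_{j2}\otimes\Pi_{j1}$. Put $\mathcal Q^2(B)=\|B\|^2+\mathcal P(B)$.

Let $\bar B$ and $\bar B_0$ minimize $\bar F=\mathbb E\{F-F(0)\}$ with and without the constraint. Write $\bar\beta$ for the slopes of $\bar B$. The constraint error of HYH is $\mathcal E=\mathcal Q(\bar B-\bar B_0)$.

**Condition 1.** $\|\mathbf x_{nm}^{\mathsf T}b\|_{\psi_2}\le C_g\|b\|$ for all $b$.

**Condition 2.**

(i) Each $\ell_m(y,\cdot)$ is $C_L$-Lipschitz.

(ii) The function $u\mapsto\mathbb E\{\ell_m(y_i,u)-\ell_m(y_i,0)\mid x_i\}$ has a $C_s$-Lipschitz derivative.

(iii) The expected loss $\bar L_m$ of task $m$ satisfies
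$$\bar L_m(\bar B_m+z)-\bar L_m(\bar B_m)-\nabla\bar L_m(\bar B_m)^{\mathsf T}z\ge c_c\|z\|^2\quad\text{for }\|z\|\le r_c.$$

**Condition 3.** Each $\ell_m(y,\cdot)$ is convex.

Conditions 1, 2(i) and 2(iii) come from HYH. Condition 2(ii) is a conditional form of their smoothness assumption, and Condition 3 is additional. Both hold for the logistic and Huber losses. They also hold for the quantile loss under the bounded conditional density that HYH assume.

## 3 Manifold Local Complexity

### 3.1 Curvature and Effective Dimensions

Let $T$ be the tangent space of $\mathbb M$ at $\bar B$.

**Condition 4.** There are $\kappa\ge0$ and a $C^1$ map $\Phi(v)=v+f(v)$ such that $\bar B+\Phi$ is a homeomorphism from $\{v\in T:\mathcal Q(v)<1/\kappa\}$ onto an open subset of $\mathbb M$. Moreover, $f(0)=0$, $f'(0)=0$ and
$$\mathcal Q\big(f'(v)e-f'(v')e\big)\le\kappa\,\mathcal Q(v-v')\,\mathcal Q(e).$$

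The curvature condition of HYH implies this one. Suppose $\mathcal Q(\mathrm{II}(e,e))\le C_{\rm II}\mathcal Q^2(e)$ on the part of $\mathbb M$ within $\mathcal Q$-distance $r$ of $\bar B$, and that this part is compact. Write $\mathbb M$ as a $\mathcal Q$-orthogonal graph over $T$. The vector $f''[e,e]$ differs from $\mathrm{II}(\Phi'e,\Phi'e)$ by a tangent vector. Hence $\mathcal Q(f''[e,e])\le2\sqrt2\,C_{\rm II}\mathcal Q^2(e)$ as long as $f'$ has $\mathcal Q$-operator norm at most one. The usual continuation of the graph gives $\kappa=4C_{\rm II}\vee(2/r)$.

Let $P_T$ be the compression of $P$ to $T$. For $\lambda\ge1$, let $A_\lambda$ equal $(\lambda I+P_T)^{-1}$ on $T$ and zero on $T^\perp$. Put $A=A_1$, with diagonal $K\times K$ blocks $A_{mm}$, and define

$$d_1=\operatorname{tr}A,\qquad d_2=\operatorname{tr}A^2,\qquad h_m=\operatorname{tr}(A_{mm})/N.$$

Let $d_*$ be the sum of the $\dim T$ largest eigenvalues of $(I+P)^{-1}$. Since $A\preceq(I+P)^{-1}$, we have $d_2\le d_1\le d_*\le\dim T$. Set

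$$\delta^2=\frac{d_1+p}N,\qquad \theta=\kappa\Big(\mathcal E+\sqrt{\frac{d_*+p}N}\Big),\qquad \tau^2=\max_m\frac{\operatorname{tr}A_{mm}+\|A_{mm}\|_{\rm op}(p+\log M)}N,$$

$$\rho_0^2=\frac{d_2+p}N+\sum_mh_m^2,\qquad \rho^2=\rho_0^2+(\theta\wedge M\theta^2)\delta^2.$$

The $\gamma_2$ functional of $\{v\in T:\mathcal Q(v)\le1\}$ has order $\sqrt{d_1}$. Thus $\delta$ has the order of the stochastic term $\hat\delta_N+u/\sqrt N$ of HYH. Note that $\kappa\delta\le\theta$ and $h_m\le(\tau\wedge\delta)^2$. If $\tau\wedge\delta\le1$ and $\theta\le1$, then $\theta\delta\le\rho\le2\delta$.

### 3.2 Local Empirical Process around a Linear Statistic

Conditions 1–4 are in force in this subsection. Let $\ell_i(t)=\ell_m(y_i,\langle x_i,\bar B\rangle+t)$, with right derivative $\psi_i$. Define

$$D_i(t)=\ell_i(t)-\ell_i(0)-t\psi_i(0),\qquad D(Z)=\frac1N\sum_iD_i(\langle x_i,Z\rangle),\qquad\bar D=\mathbb ED.$$

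These functions are convex. Condition 2, with convexity along rays for the last bound, gives

$$0\le D_i(t)\le2C_L|t|,\qquad\mathbb E\{D_i(t)\mid x_i\}\le C_st^2/2,\qquad\bar D(Z)\ge cH(Z).\tag{2}$$

Let $G=N^{-1}\sum_i\{\psi_i(0)x_i-\mathbb E\psi_i(0)x_i\}$ and $\bar G=\nabla\bar F(\bar B)$. Optimality of $\bar B$ gives $\bar G\perp T$. Condition 2(ii) and $\nabla\bar F(\bar B_0)=0$ give $|\langle\bar G,Z\rangle|\le C\mathcal E\mathcal Q(Z)$. In the chart, the objective is

$$J(v):=F(\bar B+\Phi(v))-F(\bar B)=\langle G,v\rangle+\mathcal P(v)+D(\Phi(v))+\Xi(v),$$

where $\Xi(v)=\langle G+\bar G+2Pv,f(v)\rangle+\mathcal P(f(v))$.

Put $W_\lambda=-A_\lambda G/2$ and $W=W_1$. For $Z\in T$ we have $\langle G+2PW_\lambda,Z\rangle=-2\lambda\langle W_\lambda,Z\rangle$. Therefore

$$\begin{aligned}J(W_\lambda+Z)-J(W_\lambda)={}&\mathcal P(Z)-2\lambda\langle W_\lambda,Z\rangle+D(\Phi(W_\lambda+Z))-D(\Phi(W_\lambda))\\&+\Xi(W_\lambda+Z)-\Xi(W_\lambda).\end{aligned}\tag{3}$$

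The point $Z/3$ is the average of $\Phi(W+Z)$, $-W$ and $-f(W+Z)$. So convexity gives

$$D(\Phi(W+Z))-D(\Phi(W))\ge3D(Z/3)-D(-W)-D(2W)-D(-f(W+Z))-D(2f(W)).\tag{4}$$

The next three lemmas control these terms.

**Lemma 1.** *If $\max_mh_m\le1$ and $0\preceq S\preceq A$, then*
$$\mathbb ED(\pm SG)\le C\Big(\frac{\operatorname{tr}S^2}N+\sum_mh_m^2\Big),\qquad\|D(\pm SG)\|_{L^p}\le C\rho_0^2.$$

**Lemma 2.** *For each $\varepsilon\in(0,1)$ there is $c_\varepsilon>0$ with the following property. If $\tau\wedge\delta\le c_\varepsilon$ and $\rho_0\le c_\varepsilon r$, then with probability at least $1-Ce^{-p}$,*
$$D(Z)\ge\bar D(Z)-C\varepsilon r^2\quad\text{on }\ \mathcal K_r=\{Z\in T:H(Z)+\mathcal P(Z)\le r^2\}.$$

A direct contraction argument would need $r\gtrsim\delta$. Lemma 2 needs only $r\gtrsim\rho_0$.

**Lemma 3.** *Let $0<s<1/\kappa$. With probability at least $1-Ce^{-p}$, the following hold on $\{v\in T:\mathcal Q(v)\le s\}$. The function $\Xi$ is $C(\theta+\kappa s)s$-Lipschitz with respect to $\mathcal Q$, and*
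$$D(\pm2f(v))\le C\Big\{\kappa^2s^4+(\theta\wedge M\theta^2)s^2+\frac{s^4}M+s^2\sqrt{\frac p{MN}}\Big\}.$$

## 4 The Main Result

**Theorem 4.** *Assume Conditions 1–4. There are constants $c_0,c_*,C$ such that each statement below holds with probability at least $1-e^{-p}$. Let*
$$\mathbb U=\{\bar B+\Phi(v):\mathcal Q(v)\le c_*/(1+\kappa)\}.$$

*(a) Suppose $\delta+\theta\le c_0$. Then every minimizer $\hat B$ of $F$ over $\mathbb U$ is a local minimizer over $\mathbb M$, and*
$$\|\hat B-\bar B\|\le C\rho,\qquad\mathcal Q(\hat B-\bar B)\le C\delta.$$

*(b) Suppose $\mathbb M$ is closed, the chart covers $\{B\in\mathbb M:\mathcal Q(B-\bar B)\le1/(2\kappa)\}$, and*
$$(1+\kappa)\Big(\mathcal E+\sqrt{\{\operatorname{tr}(I+P)^{-1}+p\}/N}\Big)\le c_0.$$
*Then global minimizers over $\mathbb M$ exist, and all of them satisfy the bounds in (a).*

*(c) Suppose $\mathbb M$ is affine, take $\kappa=0$, and assume only $\tau\le c_0$. Then global minimizers exist, and all of them satisfy*
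$$H(\hat B-\bar B)\le C\rho_0^2,\qquad\mathcal P(\hat B-\bar B)\le C\delta^2.$$

In all three cases, with $p\le MN$ in (c), the inequality $\sum_m\|Z_m\|\le\sqrt{MH(Z)}+H(Z)$ gives

$$\frac1M\sum_m\|\hat\beta_m-\beta_{0m}\|_X\le\frac1M\sum_m\|\bar\beta_m-\beta_{0m}\|_X+\frac{C\rho}{\sqrt M}.\tag{5}$$

Let $\mathcal E(\mathbb S_K)$ be the spline approximation error of HYH. The bias in (5) is at most $\{\mathcal E+\mathcal E(\mathbb S_K)\}/\sqrt M$. Also $\rho\le2\delta$ and $\mathcal P^{1/2}(\hat B)\le\mathcal E+\mathcal E(\mathbb S_K)+C\delta$. So Theorem 4 implies their inequality up to constants.

The next result identifies the actual order of the error.

**Theorem 5.** *Consider a sequence of models satisfying Conditions 1–4, with common constants in Conditions 1 and 2. Suppose $d_2\ge1$ and $\operatorname{Cov}\{\psi_i(0)\mathbf x_{nm}\}\succeq\sigma_0^2I_K$ for a fixed $\sigma_0>0$. Take $p=1$. Assume either that $\delta+\theta\to0$, with $\hat B$ as in Theorem 4(a), or that $\mathbb M$ is affine and $\tau\to0$, with $\hat B$ as in Theorem 4(c). Suppose finally that*
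$$\sum_mh_m^2+(\theta\wedge M\theta^2)\delta^2=o(d_2/N).\tag{6}$$
*Put $\Psi=H(\bar\beta-\beta_0)+d_2/N$. Then, with $c$ depending also on $\sigma_0$,*
$$H(\hat\beta-\beta_0)=O_P(\Psi),\qquad\liminf\mathbb P\{H(\hat\beta-\beta_0)\ge c\Psi\}\ge c.$$

Without convexity, the bound of HYH holds under the same explicit threshold.

**Proposition 6.** *Assume Conditions 1, 2 and 4, and $\delta+\theta\le c_0$. With probability at least $1-e^{-p}$, some local minimizer satisfies $\mathcal Q(\hat B-\bar B)\le C\delta$.*

**Proposition 7.** *For every small $h>0$ there are sequences of models with the properties below, each conclusion holding with probability tending to one. All have $M=1$, $N\to\infty$ and $\bar B=\bar B_0=0$. They satisfy Conditions 1 and 2 with absolute constants, and all but (ii) satisfy Condition 3.*

*(i) Leverage. There is no constraint, $d_1/N\to h$ and $d_2/N\to0$. Every local minimizer has $\|\hat B\|\ge h/25$.*

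*(ii) Convexity. There is no constraint, $d_1/N\to h$ and $d_2/N\to0$. Every local minimizer has $\|\hat B\|\ge c\sqrt h$.*

*(iii) Curvature. Here $\kappa\ge1$ is any number with $\kappa^2h$ small, $\delta^2\to h$, $\theta^2\to\kappa^2h$ and $d_2/N\to0$. The estimator of Theorem 4(a) has $\|\hat B\|\ge c\theta\delta$.*

*(iv) Sample size. Here $\kappa=1$, $\delta\to0$ and $\theta\to20$. No local minimizer has $\mathcal Q(\hat B)\le1/10$.*

## 5 Application I: The Reduced Multi-task Model

Let $\mathbb M$ consist of the matrices of rank at most $R$, and let $\mathcal P(B)=\eta_1\operatorname{tr}(B^{\mathsf T}\Gamma B)$ be the roughness penalty. Put $k_j=\operatorname{tr}(I+\eta_1\Gamma)^{-j}$. Under their assumptions on the covariance function, HYH (Section 4.2) show that $k_1\lesssim K\wedge\eta_1^{-1/(2q+2d)}$. Here the covariance eigenvalues decay as $j^{-2q}$, and $d$ is the penalty order.

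Suppose $\bar B$ has $R$-th singular value $\sigma_R>0$. Multiplication by $(I+\eta_1\Gamma)^{1/2}$ preserves rank, does not decrease singular values, and turns $\mathcal Q$ into the Frobenius norm. In singular bases, the transformed $\bar B$ is $\operatorname{diag}(\Sigma,0)$. Nearby matrices of rank at most $R$ have lower right block $v_{21}(\Sigma+v_{11})^{-1}v_{12}$. This gives the chart required in Theorem 4(b), with $\kappa=C/\sigma_R$.

Splitting tangent vectors along the row space of $\bar B$ and its complement gives $d_1\le R(k_1+M-R)$.

**Corollary 8.** *Assume Conditions 1–3 and $(1+\sigma_R^{-1})\{\mathcal E+\sqrt{(Mk_1+p)/N}\}\le c$. With probability at least $1-e^{-p}$, every global minimizer satisfies*
$$\|\hat B-\bar B\|^2\le C\rho^2\le C'\,\frac{R(k_1+M-R)+p}N.$$

HYH obtain the last rate for some local minimizer and fixed $M$.

## 6 Application II: The Graph Regularized Multi-task Model

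Let $\mathbb M=\mathbb R^{K\times M}$ and $I+P=(I+\eta_2\Omega)\otimes(I+\eta_1\Gamma)$, where $\Omega$ is a graph Laplacian. This is the graph penalty of HYH with the pooled covariance replaced by its expectation.

Put $g_j=\operatorname{tr}(I+\eta_2\Omega)^{-j}$. Then $d_j=k_jg_j$ and $\tau^2\le(k_1+p+\log M)/N$. Since $h_m=k_1[(I+\eta_2\Omega)^{-1}]_{mm}/N$, we also have $\sum_mh_m^2\le k_1^2g_2/N^2$. Theorem 4(c) yields the following.

**Corollary 9.** *Assume Conditions 1–3 and $N\ge C(k_1+p+\log M)$. For any graph, with probability at least $1-e^{-p}$, every minimizer satisfies*
$$H(\hat B-\bar B)\le C(k_1g_2+p)/N.$$

The squared critical radius is instead of order $k_1g_1/N$. Suppose the $m$-th eigenvalue of $\Omega$ has order $(m-1)^{2/\mu}$. Put $n_0=\eta_2^{-\mu/2}\in[1,M]$ and $L=M/n_0$. Summation gives these orders.

| Dimension | $g_1/n_0$ (critical radius) | $g_2/n_0$ (Corollary 9) |
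|---|---|---|
| $\mu=2$ | $\log(eL)$ | $1$ |
| $\mu=3$ | $L^{1/3}$ | $1$ |
| $\mu=4$ | $L^{1/2}$ | $\log(eL)$ |
| $\mu\ge5$ | $L^{1-2/\mu}$ | $L^{1-4/\mu}$ |

The graph rates of HYH are derived from the estimate $g_1\lesssim n_0$, which fails for $\mu\ge2$ when $L\to\infty$. Corollary 9 establishes the variance order they state when $\mu\le3$. If $k_2\asymp k_1=o(N)$, $\log M=o(N)$ and the scores are nondegenerate, Theorem 5 shows that the last column is exact for every $\mu$. The change at dimension four agrees with the least squares analysis of Green et al. (2021).

## 7 Discussion

For convex losses the leading stochastic error is determined by $d_2$, while $d_1$ can be attained by nonconvex losses. These optimality statements concern the estimator of HYH and are not minimax lower bounds.

Some questions remain. The curvature term is sharp for bounded $M$, but we do not know whether the factor $M$ in $\theta\wedge M\theta^2$ is needed. For curved constraints we assume $d_1\lesssim N$, whereas affine constraints need only a condition on each task. We also do not treat penalties computed from the fitting sample.

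## Appendix A. Technical Proofs for Section 3

### A.1 Standard Tools

Call a random matrix $\xi$ *regular* if $\mathbb Ee^{\langle\xi,Z\rangle}\le e^{C\|Z\|^2/N}$ for all $Z$. If each $a_i$ depends only on observation $i$ and $|a_i|\le2C_L$, then $N^{-1}\sum_i(a_ix_i-\mathbb Ea_ix_i)$ and its partial sums are regular. So are $\xi_0=N^{-1}\sum_i\epsilon_ix_i$, with independent random signs $\epsilon_i$, and $g/\sqrt N$, with $g$ standard Gaussian.

Write $w(U)=\mathbb E\sup_{Z\in U}|\langle g,Z\rangle|$. Besides the inequalities of Hoeffding, Bernstein and Dudley, we use three published facts.

**(F1)** We have $\gamma_2(U)\le Cw(U)$. If $\xi$ is regular and $\|Z\|\le a$ on $U$, then
$$\big\|\sup_U|\langle\xi,Z\rangle|\big\|_{L^p}\le C\{w(U)+a\sqrt p\}/\sqrt N.$$
See Vershynin (2018, Sections 8.5–8.6).

**(F2)** Suppose $\varphi_i$ depends on observation $i$, is $C$-Lipschitz and vanishes at zero. Then
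$$\Big\|\sup_U\Big|\frac1N\sum_i(1-\mathbb E)\varphi_i(\langle x_i,Z\rangle)\Big|\Big\|_{L^p}\le C\big\|\sup_U|\langle\xi_0,Z\rangle|\big\|_{L^p}.$$
This is symmetrization and contraction (Ledoux and Talagrand, 1991, Lemma 6.3 and Theorem 4.12).

**(F3)** The set $U$ contains a $t$-net of log-cardinality at most $Cw(U)^2/t^2$. This is Sudakov's inequality (Vershynin, 2018, Section 7.4).

Apply (F1) to ellipsoids, using moments of order $p+\log M$ for the maximum. For regular $\xi$ and $\lambda\ge1$, we obtain the following bounds in $L^p$:

$$\|A_\lambda\xi\|\lesssim\sqrt{(d_2+p)/N},\qquad\mathcal Q(A_\lambda\xi)\lesssim\delta,\qquad|A_\lambda\xi|_\infty\lesssim\tau\wedge\delta.\tag{7}$$

By Markov's inequality, an $L^p$ bound holds up to a factor $e$ with probability at least $1-e^{-p}$.

Finally, let $D_i^\circ(t)=D_i(t)+D_i(-t)$. This function is even, convex and nondecreasing in $|t|$.

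### A.2 Proof of Lemma 1

The two signs are treated identically. Let $\mu_i=\mathbb E\psi_i(0)x_i$ and $\zeta_i=\psi_i(0)x_i-\mu_i$.

We use the standard decoupling by random selection (Vershynin, 2018, Section 6.1). Let $\mathcal I$ contain each index independently with probability $1/2$, and put $G'=N^{-1}\sum_{j\notin\mathcal I}\zeta_j$. Then
$$\langle x_i,SG\rangle=\langle x_i,S\zeta_i\rangle/N+\mathbb E_{\mathcal I}\{2\langle x_i,SG'\rangle\mid i\in\mathcal I\}.$$
Set $t_i=2\{C_L\langle x_i,Sx_i\rangle+|\langle x_i,S\mu_i\rangle|\}/N$. Jensen's inequality gives
$$D(SG)\le\frac1N\sum_iD_i^\circ(t_i)+\mathbb E_{\mathcal I}\frac1N\sum_{i\in\mathcal I}D_i(4\langle x_i,SG'\rangle).$$

The variable $t_i$ depends only on $x_i$, and $\|t_i\|_{\psi_1}\le Ch_m$. By (2), the first sum has mean at most $C\sum_mh_m^2$. By Bernstein's inequality, its centered $L^p$ norm is at most
$$C\Big\{\Big(\frac pN\sum_mh_m^2\Big)^{1/2}+\frac pN\Big\}\le C\rho_0^2.$$

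For the second sum, condition on $\mathcal I$ and on the observations outside $\mathcal I$. By (2) and Hoeffding's inequality, its conditional mean is at most $C\|SG'\|^2$, and its centered $L^p$ norm is at most $C\|SG'\|\sqrt{p/N}$. Now $\mathbb E\|SG'\|^2\le C\operatorname{tr}S^2/N$. By (F1) and $\operatorname{tr}S^2\le d_2$, the $L^p$ norm of $\|SG'\|^2$ is at most $C(d_2+p)/N$. Both claims follow. ∎

### A.3 Proof of Lemma 2

**Step One: a quadratic form.** Let $\zeta_i=a_ix_i-\mathbb Ea_ix_i$, with $a_i$ as in Section A.1, and let $\xi=N^{-1}\sum_i\zeta_i$. We claim that for every $q\ge1$,

$$\|\langle\xi,A\xi\rangle\|_{L^q}\le\frac1{N^2}\sum_i\mathbb E\,a_i^2\langle x_i,Ax_i\rangle+C\Big(\frac{d_2+q}N+\sum_mh_m^2\Big).\tag{8}$$

The diagonal terms $\langle\zeta_i,A\zeta_i\rangle/N^2$ are independent, with $\psi_1$ norms at most $Ch_m/N$. Their total mean is at most the first term in (8). Since $h_m\le1$, Bernstein's inequality bounds their fluctuation by the second term.

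The off-diagonal part equals $4\mathbb E_{\mathcal I}\langle\xi_{\mathcal I},A\xi_{\mathcal I^c}\rangle$, where subscripts denote partial sums. Conditioning on $\xi_{\mathcal I^c}$ and using (7) bounds its $L^q$ norm by $C\sqrt{q(d_2+q)}/N$. This proves (8).

**Step Two: a small net.** Let $\Pi$ project onto the eigenvectors of $P_T$ with eigenvalues at most $\varepsilon^{-2}$, and put $\mathcal V=\Pi\mathcal K_r$. For $Z\in\mathcal K_r$ and $V=\Pi Z$,
$$\|Z-V\|\le\varepsilon r,\qquad H(V)\le4r^2,\qquad\mathcal P(V)\le r^2,\qquad\|P_TV\|\le r/\varepsilon.$$
For any matrix $U$ we have $\langle U,V\rangle=\langle AU,V+P_TV\rangle$. So (1) gives
$$\sup_{V\in\mathcal V}|\langle U,V\rangle|\le3\varepsilon^{-1}r\|AU\|+4r^2|AU|_\infty.$$

Combine this with (7) and take $c_\varepsilon$ small. By (F2), with probability at least $1-e^{-p}$,

$$\sup_{\mathcal V}|D-\bar D|\le C\varepsilon^{-1}c_\varepsilon r^2\le\varepsilon r^2.\tag{9}$$

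By (F3), the set $\mathcal V$ contains an $\varepsilon r$-net $\mathcal N$ with $\log|\mathcal N|\le C\varepsilon^{-4}c_\varepsilon^2Nr^2$.

**Step Three: supporting hyperplanes.** Fix $V\in\mathcal N$. Take $a_i=\psi_i(\langle x_i,V\rangle)-\psi_i(0)$, and let $\xi_V$ be the corresponding centered sum. Then $\nabla\bar D(V)+\xi_V$ is a subgradient of $D$ at $V$.

By monotonicity of $\psi_i$, the sign of $a_i$ is determined by $x_i$ whenever $a_i\ne0$. Condition 2 therefore gives
$$\mathbb E(a_i^2\mid x_i)\le2C_L\,|\mathbb E(a_i\mid x_i)|\le C(1\wedge|\langle x_i,V\rangle|).$$
By the Cauchy–Schwarz inequality, the first term of (8) is at most
$$C\sum_m(1\wedge\|V_m\|)h_m\le CH(V)^{1/2}\rho_0\le Cc_\varepsilon r^2.$$
Apply (8) with $q=p+\log|\mathcal N|$ and take a union bound. For small $c_\varepsilon$, with probability at least $1-e^{-p}$,
$$\langle\xi_V,A\xi_V\rangle\le\varepsilon^2r^2\quad\text{for all }V\in\mathcal N.$$

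Given $Z\in\mathcal K_r$, choose $V\in\mathcal N$ with $\|Z-V\|\le2\varepsilon r$. Then $Z-V\in T$ and $\mathcal Q(Z-V)\le3r$. Convexity gives
$$D(Z)\ge D(V)+\langle\nabla\bar D(V),Z-V\rangle-\langle\xi_V,A\xi_V\rangle^{1/2}\mathcal Q(Z-V).$$
By (9) and the $C_s$-smoothness of $\bar D$, the right side is at least $\bar D(Z)-(4\varepsilon+2C_s\varepsilon^2)r^2$. ∎

### A.4 Proof of Lemma 3

We may assume $\kappa>0$.

**Step One: widths.** Put $n_T=\dim T$. Suppose $0\in U\subset\{\mathcal Q\le a\}$, and that $U$ can be covered by $(C/t)^{2n_T}$ balls of $\mathcal Q$-radius $ta$ for every $t\le1$. We claim that $w(U)\le Ca\sqrt{d_*}$.

Let $\alpha_1\ge\alpha_2\ge\cdots$ be the eigenvalues of $(I+P)^{-1}$. The projection of $U$ onto the first $n_T$ eigenvectors has width at most $a\sqrt{d_*}$. On the orthogonal complement, $\|\cdot\|\le\sqrt{\alpha_{n_T}}\,\mathcal Q$. Dudley's inequality bounds the width there by $Ca\sqrt{n_T\alpha_{n_T}}\le Ca\sqrt{d_*}$. This proves the claim.

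By Condition 4, the claim applies to the Lipschitz images
$$U_1=\{2f(v):\mathcal Q(v)\le s\},\qquad U_2=\{f'(v)e:\mathcal Q(v)\le s,\ \mathcal Q(e)\le1\},$$
with $a=\kappa s^2$ and $a=\kappa s$ respectively. For regular $\xi$, (F1) gives in $L^p$

$$\sup_{U_1}|\langle\xi,Z\rangle|\lesssim\theta s^2,\qquad\sup_{U_2}|\langle\xi,Z\rangle|\lesssim\theta s.\tag{10}$$

The Lipschitz bound now follows from
$$\Xi'(v)e=\langle G+\bar G,f'(v)e\rangle+2\langle Pe,f(v)\rangle+2\langle P\Phi(v),f'(v)e\rangle.$$
Also, (2), (F2) and (10) give $D(\pm2f(v))\le C(\kappa^2s^4+\theta s^2)$. It remains to prove the bound with $M\theta^2$.

**Step Two: truncation.** Put $t=s^2/M$ and define
$$R_i(u)=\{D_i^\circ(u)-D_i^\circ(t)\}_+,\qquad\mathcal R(Z)=\frac1N\sum_iR_i(\langle x_i,Z\rangle).$$
Then $D(\pm Z)\le\mathcal R(Z)+N^{-1}\sum_iD_i^\circ(t)$. By Hoeffding's inequality, with probability at least $1-e^{-p}$, the last sum is at most $C(Mt^2+t\sqrt{Mp/N})$. These are the last two terms in the lemma.

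Fix $Z\ne0$, and put $u_i=\langle x_i,Z\rangle$ and $\nu=ct/\|Z\|^2$ with $c$ small. Since $R_i$ vanishes on $[-t,t]$, we have $\nu R_i(u_i)\le4cC_Lu_i^2/\|Z\|^2$. Using $e^x\le1+xe^x$, (2) and Condition 1,
$$\mathbb Ee^{\nu R_i(u_i)}\le1+C_s\nu\,\mathbb E\big(u_i^2e^{4cC_Lu_i^2/\|Z\|^2}\big)\le1+C\nu\|Z_m\|^2.$$
Hence, with probability at least $1-e^{-q}$,

$$\mathcal R(Z)\le C\|Z\|^2\{1+q/(Nt)\}.\tag{11}$$

**Step Three: chaining.** For $b>0$, let $[\,\cdot\,]$ be the gauge of the symmetric convex set $\{\mathcal R\le b^2\}$. It is a seminorm. Applying (11) to a multiple of $Z$ shows that, with probability at least $1-e^{-q}$,
$$[Z]\le Cb^{-1}\|Z\|\sqrt{1+q/(Nt)}.$$

Take an admissible sequence that nearly attains $\gamma_2(U_1)$, with nearest point maps $\pi_j$. Let $j_0$ be the least integer with $2^{j_0}\ge Nt+p$. Apply the last bound with $q=2^{j+2}$ to all points $\pi_jZ$ for $j=j_0$, and to all increments $\pi_jZ-\pi_{j-1}Z$ for $j>j_0$. Level $j$ has at most $2^{2^{j+1}}$ such vectors, so the total failure probability is at most $Ce^{-p}$. Summing along the chain, with $a=\kappa s^2$,
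$$\sup_{U_1}[Z]\le\frac Cb\Big(a+\frac{\gamma_2(U_1)+a\sqrt p}{\sqrt{Nt}}\Big)\le\frac{C'a}b\Big(1+\sqrt{\frac{d_*+p}{Nt}}\Big).$$
Choose $b$ to make the right side equal to one. Then $\sup_{U_1}\mathcal R\le b^2\le C(\kappa^2s^4+M\theta^2s^2)$. ∎

## Appendix B. Technical Proofs for Section 4

It suffices to obtain failure probability $Ce^{-p}$, because replacing $p$ by $p+\log C$ changes only the constants.

### B.1 Proof of Theorem 4

By (7) and Lemma 1, with probability at least $1-Ce^{-p}$,

$$\|W\|\le C\rho_0,\quad\mathcal Q(W)\le C_W\delta,\quad|W|_\infty\le C\tau,\quad D(-W)+D(2W)\le C\rho_0^2.\tag{12}$$

**Part (c).** Here $f=0$ and $\Xi=0$. Put $r=C_1\rho_0$, and let $Z\in T$ satisfy $H(Z)+\mathcal P(Z)=r^2$. By (1)–(4), (12) and Lemma 2 at $Z/3\in\mathcal K_r$,
$$J(W+Z)-J(W)\ge cr^2-C(\varepsilon+\tau)r^2-C(r\rho_0+\rho_0^2).$$
Choose $\varepsilon$ small, then $C_1$ large and $c_0$ small. The right side is then positive.

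The function $H+\mathcal P$ increases continuously to infinity along rays. By convexity, $J>J(W)$ outside the compact set $W+\mathcal K_r$. So minimizers exist and lie in that set. The bounds follow from (12) and $\rho_0\le2\delta$.

**Part (a).** We first show that there are $c_1>0$ and $C_1\ge2$ with the following property. If $\delta+\theta\le c_1$ and $C_1\rho\le r\le c_1/(1+\kappa)$, then with probability at least $1-Ce^{-p}$,

$$J(W+Z)>J(W)\quad\text{for all }Z\in T\text{ with }r/2\le\mathcal Q(Z)\le r.\tag{13}$$

Apply Lemma 3 with $s=C_W\delta+r$, which is below $1/\kappa$ for small $c_1$. We use $\kappa\delta\le\theta$, $\theta\delta\le\rho$ and
$$\delta^4/M\le2\sum_mh_m^2+2p/N\le2\rho_0^2.$$
For $\mathcal Q(v)\le s$ and $\mathcal Q(Z)\le r$, the lemma gives
$$D(\pm2f(v))\le C(\rho^2+c_1r^2),\qquad|\Xi(W+Z)-\Xi(W)|\le C(\rho r+c_1r^2).$$
Also $D(-f)\le D(-2f)$, and $H(Z)=\|Z\|^2$ because $r\le1$. So (2)–(4), (12) and Lemma 2 give, on the shell in (13),
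$$J(W+Z)-J(W)\ge cr^2-C(\varepsilon+c_1)r^2-C(r\rho+\rho^2).$$
Choosing $\varepsilon$, and then $c_1$ and $C_1$, proves (13).

Next let $r_j=2^jC_1\rho$ and $p_j=2^jp$, for all $j\ge0$ with $r_j\le c_1/(1+\kappa)$. For small $c_0$ this includes $j=0$, since $(1+\kappa)\rho\le2(\delta+\theta)$. Replacing $p$ by $p_j$ multiplies $\rho$ by at most $2^j$. It increases $\delta+\theta$ by at most $(1+\kappa)\sqrt{p_j/N}\le c_1/C_1$. Thus (13) applies to every pair $(r_j,p_j)$. Outside an event of probability $\sum_jCe^{-p_j}\le C'e^{-p}$,
$$J(v)>J(W)\quad\text{whenever}\quad C_1\rho\le\mathcal Q(v-W)\le\frac{c_1}{2(1+\kappa)}.$$

Take $c_*=c_1/4$. For small $c_0$, the ball defining $\mathbb U$ contains $W$. Every minimizer $\hat v$ of $J$ on this ball therefore satisfies

$$\mathcal Q(\hat v-W)\le C_1\rho.\tag{14}$$

Hence $\mathcal Q(\hat v)\le C\delta$, and $\hat v$ is interior for small $c_0$. Finally, $\mathcal Q(f(\hat v))\le C\kappa\delta^2\le C\rho$. Together with (12) and (14), this proves (a).

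**Part (b).** Let $\bar\delta=\mathcal E+\sqrt{\{\operatorname{tr}(I+P)^{-1}+p\}/N}$. Then $\delta+\theta\le(1+\kappa)\bar\delta$, so (a) applies.

Put $r=C_2\bar\delta\le1$. By (2), (F1) and (F2), with probability at least $1-e^{-p}$, every ambient matrix $Z$ with $\mathcal Q(Z)=r$ satisfies
$$F(\bar B+Z)-F(\bar B)\ge cr^2-C\bar\delta r.$$
This is positive for large $C_2$. By convexity, $\{F\le F(\bar B)\}$ lies within $\mathcal Q$-distance $r$ of $\bar B$. Since $\mathbb M$ is closed, global minimizers exist. For small $c_0$ they lie in the chart, where $\mathcal Q(v)\le2\mathcal Q(\Phi(v))$. Hence they lie in $\mathbb U$, and (a) completes the proof. ∎

### B.2 Proof of Theorem 5

The upper bound follows from Theorem 4, (6) and the triangle inequality for $H^{1/2}$.

For the lower bound, fix $\lambda\ge1$ and put $\sigma^2=\mathbb E\|W_\lambda\|^2$. The covariance assumption gives $\sigma^2\asymp\operatorname{tr}A_\lambda^2/N$, with constants free of $\lambda$. Moreover $d_2/\lambda^2\le\operatorname{tr}A_\lambda^2\le d_2$.

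Write $\hat B=\bar B+\Phi(\hat v)$. By (7), $J(\hat v)\le J(W_\lambda)$ with probability tending to one.

In the curved case, $W-W_\lambda=(\lambda-1)AW_\lambda$ and $\mathcal Q(AU)\le\|U\|$. So (14) gives $\mathcal Q(\hat v-W_\lambda)=O_P(\sigma)$. Also $\delta^4/M\le2\sum_mh_m^2+2/N^2=o(\sigma^2)$. Apply Lemma 3 with $s$ a large multiple of $\delta$. By (6), each of
$$\Xi(\hat v)-\Xi(W_\lambda),\qquad D(2f(W_\lambda)),\qquad\langle W_\lambda,f(\hat v)\rangle$$
is $o_P(\sigma^2)$. In the affine case these terms vanish.

Use (3) with $Z=\hat v-W_\lambda$, and drop the nonnegative terms $\mathcal P(Z)$ and $D(\Phi(\hat v))$. Identifying $W_\lambda$ with its slope functions, we get

$$\langle W_\lambda,\hat\beta-\beta_0\rangle_X\ge Y+\frac{\sigma^2}2-\frac{D(2W_\lambda)}{4\lambda}-o_P(\sigma^2),\tag{15}$$

where $Y=\|W_\lambda\|^2+\langle W_\lambda,\bar\beta-\beta_0\rangle_X-\sigma^2/2$.

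Let $\varsigma^2$ be the variance of the linear term in $Y$. Regularity of $G$ and the covariance assumption give
$$\mathbb EY=\sigma^2/2,\qquad\|Y\|_{L^4}\le C(\sigma^2+\varsigma),\qquad\|Y\|_{L^2}\ge\max(\sigma^2/2,\ \varsigma-C\sigma^2).$$
Thus $\|Y\|_{L^4}\le C\|Y\|_{L^2}$. By Hölder's inequality, $\mathbb EY_+\ge\mathbb E|Y|/2\ge c\|Y\|_{L^2}$. Hence $\mathbb P(Y\ge0)\ge c'$, with $c'$ free of $\lambda$.

By Lemma 1 and (6), eventually $\mathbb ED(2W_\lambda)\le C\sigma^2$, with $C$ free of $\lambda$. Choose $\lambda$ so large that $\mathbb P\{D(2W_\lambda)>\lambda\sigma^2\}\le c'/2$. The left side of (15) is then at least $\sigma^2/5$ with probability at least $c'/2-o(1)$.

Now $\|W_\lambda\|=O_P(\sigma)$ and $|W_\lambda|_\infty=o_P(1)$. So (1) gives $H(\hat\beta-\beta_0)\ge cd_2/N$ with probability at least $c'/4$, eventually. Outside a further event of probability $c'/8$, Theorem 4 gives
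$$H(\bar\beta-\beta_0)\le2H(\hat\beta-\beta_0)+Cd_2/N.$$
On the intersection, $\Psi\le CH(\hat\beta-\beta_0)$. ∎

### B.3 Proof of Proposition 6

Let $\mathcal Q(v)=r=C_1\delta$. For small $c_0$, the point $v$ lies in the chart, and $r/2\le\mathcal Q(\Phi(v))\le2r\le r_c$. Condition 2 and $\bar G\perp T$ give
$$\bar F(\bar B+\Phi(v))-\bar F(\bar B)\ge cr^2-C\theta r^2.$$
The bounds (F2), (7) and (10) do not use convexity. They show that the centered process is at most $C(\delta r+\theta r^2)$ uniformly on this sphere, with the required probability. For large $C_1$ and small $c_0$, the objective exceeds $F(\bar B)$ on the sphere. It therefore has an interior local minimizer. ∎

### B.4 Proof of Proposition 7

Any isotropic law of $\mathbf x$ arises from a random curve, by expansion in the basis dual to $\phi$. We therefore specify $\mathbf x$ directly.

**A common construction.** Let $\mathbf x=(\chi,x')$ consist of $1+k$ independent random signs. Write $B=(a,z)$ and take $\mathcal P(B)=\Lambda\|z\|^2$, with $\Lambda=k/(hN)$. Without a constraint, $d_1\to1+hN$ and $d_2\to1$ as $k\to\infty$.

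As in Zhou et al. (2022), the heavily penalized coordinates turn the loss into its Moreau envelope
$$e_h(y,u)=\min_s\{\ell(y,u+s)+s^2/h\}.$$
In (i) and (ii), this minimization is strictly convex.

At a local minimizer, put $s_i=\langle x_i',z\rangle$. There are bounded $\psi_i\in\partial_u\ell(y_i,\chi_ia+s_i)$ with
$$\sum_i\chi_i\psi_i=0,\qquad s_i=-\frac h2\sum_j\frac{\langle x_i',x_j'\rangle}k\psi_j.$$
For fixed $N$, the Gram matrix here tends to the identity almost surely as $k\to\infty$. The graph of $\partial_u\ell$ is closed. So every finite limit point of $a$ solves $\sum_i\chi_i\partial_ue_h(y_i,\chi_ia)=0$.

Put $m_h(a)=\mathbb Ee_h(y,\chi a)$, and let $k=k(N)$ grow fast enough. The uniform law of large numbers gives the following conclusion. If $m_h'$ has no zero in a compact interval, then with probability tending to one no local minimizer has its first coordinate in that interval.

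**Part (i).** Use the quantile loss at level $1/4$. Given $\mathbf x$, let $y$ be uniform on $[-l/4,3l/4]$, where $l=1$ if $\chi=1$ and $l=2$ otherwise. The conditional density is at most $1$, and it is at least $1/2$ on $[-1/4,1/4]$. With Condition 1, this gives Condition 2.

The function $-\partial_ue_h$ is $2(y-u)/h$ clipped to $[-3/4,1/4]$. For small $h$ and $u$, its conditional mean is $(h/8-u)/l$. Hence $m_h'(a)=3a/4-h/32$, which has no zero in $|a|\le h/25$.

**Part (ii).** Let $y=\chi\omega$, with $\omega$ independent and uniform on $(0,2\pi)$. With $t=u\operatorname{sign}y$, take
$$\ell(y,u)=\sqrt{1+t^2}+2h\{2+\sin(t/\sqrt h)\}\sin\{t/(2h)+|y|\}.$$
This loss is $6$-Lipschitz and has conditional risk $\sqrt{1+u^2}$, so Condition 2 holds. Its second derivative exceeds $-2/h$ for small $h$.

Substitute $s=2h\chi w$ in $e_h$, and shift $\omega$ by $a/(2h)$ modulo $2\pi$. This gives
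$$m_h(a)=\mathbb E\min_w\Big[\sqrt{1+(a+2hw)^2}+2h\Big\{2+\sin\frac{a+2hw}{\sqrt h}\Big\}\sin(w+\omega)+4hw^2\Big].$$
The minimizer is unique and satisfies $|w|\le3/2$. Differentiating at the minimizer shows that, as $h\to0$ and uniformly in $|\alpha|\le1$,
$$h^{-1/2}m_h'(\alpha\sqrt h)\to\alpha+2\cos\alpha\ \mathbb E\sin(w_\alpha+\omega),$$
where $w_\alpha$ minimizes $(2+\sin\alpha)\sin(w+\omega)+2w^2$.

Comparison with $w=0$ gives $\sin(w_0+\omega)\le\sin\omega-w_0^2$, and $w_0\ne0$ almost surely. The limit is therefore negative at $\alpha=0$, and by continuity on a fixed interval around zero. This proves (ii).

**Part (iii).** Keep the design and the penalty. Use the absolute loss, with $y$ independent and uniform on $[-1,1]$. Let
$$\mathbb M=\{(a,z):a=\kappa(1+\Lambda)\|z\|^2/2\}.$$
Condition 4 holds with this $\kappa$. For $k$ growing fast enough, $d_1/N\to h$, $d_*/N\to h$, $d_2\to0$, and $\mathcal Q^2(W)\to h/4$ in probability.

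Apply (14) with $p\to\infty$ slowly. For small $\kappa^2h$, it gives $\mathcal Q(\hat v-W)\le C\kappa h\le\sqrt h/8$. Hence $\hat a=\kappa\mathcal Q^2(\hat v)/2\ge\kappa h/32$ with probability tending to one. Since $\theta\delta\to\kappa h$, this proves (iii).

**Part (iv).** Let $k=400N$ and $B=(a,z,b)\in\mathbb R\times\mathbb R^k\times\mathbb R^k$. Take a standard Gaussian design, the logistic loss with independent fair labels, and $\mathcal P(B)=k(a^2+\|z\|^2)$.

Put $(\alpha,\zeta)=\sqrt{1+k}\,(a,z)$ and $\mathbb M=\{b=\alpha\zeta\}$. Then $\kappa=1$, $d_1=1$ and $d_*/N\to400$.

Let $g_b$ be the gradient of the empirical loss in $b$. At the origin, $\|g_b\|\to10$ in probability. By the standard bound on the norm of a Gaussian matrix, the Hessian of the loss has operator norm at most $(1+\sqrt{800})^2/4+o_P(1)$ everywhere. This is below $220$ with probability tending to one.

Consider a point of $\mathbb M$ with $\mathcal Q(B)\le1/10$. There $\alpha^2+\|\zeta\|^2\le1/100$, so $\|B\|\le1/200+o(1)$ and $\|g_b\|\ge8$. Differentiate the objective twice in the coordinates $(\alpha,\zeta)$, along $(1,-g_b/\|g_b\|)$. The penalty contributes at most $4$. The Hessian of the loss contributes at most $220\{2/100+o(1)\}\le5$. The constraint contributes $-2\|g_b\|\le-16$. The total is negative, so the point is not a local minimizer. ∎

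## References

Bellec, P. C. and Kuchibhotla, A. K. (2019). First order expansion of convex regularized estimators. *NeurIPS*. arXiv:1910.05480.

Cheng, C. and Montanari, A. (2024). Dimension free ridge regression. *Annals of Statistics*. arXiv:2210.08571.

Green, A., Balakrishnan, S. and Tibshirani, R. J. (2021). Minimax optimal regression over Sobolev spaces via Laplacian regularization on neighborhood graphs. *AISTATS*.

He, S., Ye, H. and He, K. (2022). A unified analysis of multi-task functional linear regression models with manifold constraint and composite quadratic penalty. arXiv:2211.04874.

Hsu, D., Kakade, S. M. and Zhang, T. (2014). Random design analysis of ridge regression. *Foundations of Computational Mathematics*.

Kalogridis, I. (2026). Generalized nonparametric regression in reproducing kernel Hilbert spaces: Consistency and rates of convergence. arXiv:2606.22993.

Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces*. Springer.

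Lian, H. (2015). Minimax prediction for functional linear regression with functional responses in reproducing kernel Hilbert spaces. *Journal of Multivariate Analysis*. arXiv:1211.4080.

Marteau-Ferey, U., Ostrovskii, D., Bach, F. and Rudi, A. (2019). Beyond least-squares: Fast rates for regularized empirical risk minimization through self-concordance. *COLT*. arXiv:1902.03046.

Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge University Press.

Zhou, L., Koehler, F., Sur, P., Sutherland, D. J. and Srebro, N. (2022). A non-asymptotic Moreau envelope theory for high-dimensional generalized linear models. *NeurIPS*. arXiv:2210.12082.
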